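\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\numberwithin{equation}{section}

\begin{document}
\title[Translation invariant equations of arbitrary genus]{Translation invariant equations of arbitrary genus and the polynomial method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We bound the size of subsets of $\bbf_q[t]$ with only trivial solutions to a translation invariant linear equation of any genus $m$. The bound saves a power over that of Ruzsa whenever there are more than $2m$ variables. We show that its exponent is best possible up to a constant factor for every pattern of zero-sum blocks, and is asymptotically best possible when the blocks are long.
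\end{abstract}
\maketitle

\section{Introduction}
Let $q$ be a power of a prime $p$, and consider an equation in $s\geq 3$ variables,
\begin{equation}\label{main}
c_1x_1+\cdots+c_sx_s=0,\qquad c_i\in\bbf_q[t]\setminus\{0\},
\end{equation}
which is translation invariant, so that $c_1+\cdots+c_s=0$. Split the coefficients into as many non-empty blocks with sum zero as possible. The number $m$ of blocks is the \emph{genus} of Ruzsa \cite{ruzsa}. If the blocks have sizes $k_1\geq\cdots\geq k_m\geq2$ then we say that the equation has \emph{type} $\bk=(k_1,\ldots,k_m)$; an equation may have several types. As in \cite{ruzsa}, a solution is trivial if, for every $a$, the coefficients of the variables equal to $a$ have sum zero. We write $G_N$ for the set of polynomials of degree less than $N$, and $r(N)$ for the largest size of a subset of $G_N$ in which every solution is trivial. Finally, we put
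\[\ell=\max_i\deg c_i\qquad\text{and}\qquad\omega(\bc)=\limsup_{N\to\infty}\frac{\log_qr(N)}{N}.\]
Our aim is to find how large the exponent $\omega(\bc)$ can be, in terms of the number of variables and in terms of the type.

By extending the method of Sanders, Bloom \cite{bloom} proved that for equations of every genus
\begin{equation}\label{bloom}
r(N)\ll_{q,s,\ell}q^N\left(\frac{(\log N)^4}{N}\right)^{s-2},
\end{equation}
together with a similar estimate in $\bbz/N\bbz$. He also noted that the argument of \cite{ruzsa} gives $\omega(\bc)\leq1/m$. (The trivial solutions of \cite{bloom} are those which are constant on each block. These are trivial in our sense, so our upper bounds apply with either convention. For the equations that we construct the two conventions agree.)

Estimate \eqref{bloom} was superseded by the polynomial method of Croot, Lev and Pach \cite{clp} and Ellenberg and Gijswijt \cite{eg}, which was recast in terms of slice rank by Tao \cite{tao} and applied to equations with polynomial coefficients by Bienvenu \cite{bienvenu}. For $0\leq x\leq1/2$ let
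\begin{equation}\label{hdef}
h(x)=\inf_{0<u\leq1}\log_p\frac{1+u+\cdots+u^{p-1}}{u^{(p-1)x}}.
\end{equation}
This function increases from $0$ to $1$, and is the binary entropy function when $p=2$. For equations of genus one the method gives $\omega(\bc)\leq h(1/s)$. For higher genus, write
\[m_j=\#\{i:k_i\geq j\}.\]
After identifying some of the variables, the known bound for $j$-coloured sum-free sets (see \cite{bccgnsu,ls}) gives
\begin{equation}\label{known}
\omega(\bc)\leq\min_{2\leq j\leq k_1}\frac{h(1/j)}{m_j}.
\end{equation}
The term $j=2$ is Ruzsa's bound, and \eqref{known} is the strongest general estimate that we know how to extract from the literature.

Our first result replaces \eqref{bloom} by a bound which, like it, holds regardless of the genus, and whose dependence on the number of variables is asymptotically optimal. Put $\gamma=(\log p)/(p-1)$.

\begin{theorem}\label{thm1}
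For every translation invariant equation \eqref{main} we have
\[r(N)\leq s^2q^{h(1/s)(N+\ell)}.\]
As $s\to\infty$, both $h(1/s)$ and the exponent $\omega$ of the equation
\[x_1+tx_2+\cdots+t^{s-2}x_{s-1}=(1+t+\cdots+t^{s-2})x_s\]
are asymptotic to $(\log s)/(\gamma s)$.
\end{theorem}

The slice rank bound is known to be sharp when each variable ranges over its own set \cite{kss,ls}. The second part of Theorem \ref{thm1} shows that, with many variables, it is asymptotically sharp for a single set.

The upper bound follows from a more precise one, in which all the blocks contribute at once. Let $g:[0,1]\to[0,1/2]$ be the inverse of $h$, and let $\theta=\theta(\bk)$ be the unique number in $(0,1/m]$ such that
\begin{equation}\label{theta}
g(m_1\theta)+g(m_2\theta)+\cdots+g(m_{k_1}\theta)=1.
\end{equation}

\begin{theorem}\label{thm2}
If \eqref{main} has type $\bk$ then $r(N)\leq s^2q^{\theta(\bk)(N+\ell)}$.
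\end{theorem}

The left side of \eqref{theta} is at least $jg(m_j\theta)$, with equality only if every block has size $j$. Theorem \ref{thm2} therefore agrees with \eqref{known} when the blocks all have the same size, which includes genus one, and gives a strictly smaller exponent for every other type. Taking $j=2$ in this comparison we obtain the following.

\begin{corollary}\label{cor}
If \eqref{main} has genus $m$ and $s>2m$ then $r(N)\ll_{q,s,\ell}q^{(1/m-\delta)N}$ for some $\delta>0$ depending only on $p$ and $s$.
\end{corollary}

For example, when $p=2$ we have $\theta(3,2)=0.4957\ldots$, while \eqref{known} gives $1/2$. The hypothesis $s>2m$ cannot be dropped, since the polynomials in $t^m$ contain only trivial solutions to $\sum_{0\leq i<m}t^i(x_i-y_i)=0$.

We next ask how close Theorem \ref{thm2} is to the truth. Let $\Theta(\bk)$ be the supremum of $\omega(\bc)$ over all equations of type $\bk$, and let
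\[S(\bk)=\sum_{i=1}^m\frac{k_i}{\log k_i}.\]

\begin{theorem}\label{thm3}
For every type $\bk$ we have
\[\Theta(\bk)\asymp\theta(\bk)\asymp\frac1{S(\bk)},\]
where the implicit constants depend only on $p$. Moreover, $\Theta(\bk)$ and $\theta(\bk)$ are both asymptotic to $1/(\gamma S(\bk))$ as $S(\bk)/m\to\infty$.
\end{theorem}

The asymptotic formula applies when the genus is fixed and $s\to\infty$, and also, uniformly in the genus, when $k_m\to\infty$. For comparison, the reciprocal of the right side of \eqref{known} has order $\max_i ik_i/\log k_i$. When $k_i/\log k_i\asymp m/i$ this is smaller than $S(\bk)$ by a factor of order $\log m$.

Theorem \ref{thm3} suggests that reciprocal exponents should simply add over the blocks, so that \eqref{theta} could be replaced by
\begin{equation}\label{guess}
\frac1{\Theta(\bk)}\geq\sum_{i=1}^m\frac1{h(1/k_i)}.
\end{equation}
This holds when the blocks have equal size, and it holds asymptotically when they are long. Our last result shows that it is false in general.

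\begin{theorem}\label{thm4}
For every $\epsilon>0$ and every integer $v\geq1$ there is a type $\bk$, consisting of $v$ blocks of size three and $m-v$ blocks of size two, such that
\[1/\Theta(\bk)\leq m+\epsilon v+2.\]
\end{theorem}

For such a type the right side of \eqref{guess} is $m+v(1/h(1/3)-1)$, which is larger once $\epsilon$ is small and $v$ is large.

We stress that we do not determine $\Theta(\bk)$ exactly for any fixed type with $s>2m$, that in genus one only the lower bound is new, and that we do not improve the known bounds in the integers.

Section \ref{notation} contains some elementary lemmas. In Section \ref{rank} we prove a weighted form of the slice rank lemma and deduce Theorem \ref{thm2}. Section \ref{convex} constructs large solution-free sets, and in Section \ref{size} we compare the two bounds to obtain Theorems \ref{thm3} and \ref{thm1}. Theorem \ref{thm4} is proved in Section \ref{interaction}, and Section \ref{integers} comments on the integers.

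\section{Notation and preliminary lemmas}\label{notation}
From now on $q=p^f$ is fixed, and implicit constants may depend on $p$. Logarithms with no base indicated are natural. We will often use the facts that $m_1=m_2=m$, that $\sum_jm_j=s$, and that $i\leq m_j$ if and only if $j\leq k_i$.

We first record what we need about the functions $h$ and $g$.

\begin{lemma}\label{hlemma}
The function $h$ is a concave increasing bijection from $[0,1/2]$ to $[0,1]$, and for $x>0$
\begin{equation}\label{hupper}
h(x)\leq\gamma^{-1}x\log(1/x)+O(x).
\end{equation}
The function $\phi(y)=g(y)/y$ is non-decreasing on $(0,1]$, and as $y\to0$
\begin{equation}\label{philower}
\phi(y)\geq\frac{\gamma-o(1)}{\log(1/y)}.
\end{equation}
\end{lemma}
\begin{proof}
As an infimum of non-decreasing affine functions of $x$, the function $h$ is concave and non-decreasing. Clearly $h(0)=0$, and $h(1/2)=1$ by the inequality of arithmetic and geometric means. Taking $u=x$ in \eqref{hdef} gives \eqref{hupper}. Hence $h$ is continuous at $0$, and so on all of $[0,1/2]$. If $x<1/2$ then the quotient in \eqref{hdef} has logarithmic derivative $(p-1)(1/2-x)>0$ at $u=1$, so $h(x)<1$. With concavity this shows that $h$ is strictly increasing.

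It follows that $g$ is convex with $g(0)=0$, so $\phi$ is non-decreasing. Finally, fix $0<\epsilon<1$ and let $x=(1-\epsilon)\gamma y/\log(1/y)$. Then \eqref{hupper} gives $h(x)\leq y$ for all small $y$, so that $g(y)\geq x$, which proves \eqref{philower}.
\end{proof}

In particular, the left side of \eqref{theta} is continuous and strictly increasing in $\theta$. It vanishes at $0$ and is at least $2g(1)=1$ at $1/m$, so $\theta(\bk)$ is well defined. The function $h$ enters through the following standard count.

\begin{lemma}\label{count}
If $0\leq x\leq1/2$ then there are at most $p^{h(x)n}$ vectors $\alpha\in\{0,\ldots,p-1\}^n$ with $\alpha_1+\cdots+\alpha_n\leq x(p-1)n$.
\end{lemma}
\begin{proof}
For any $0<u\leq1$ their number is at most
\[\sum_{\alpha\in\{0,\ldots,p-1\}^n}u^{\alpha_1+\cdots+\alpha_n-x(p-1)n}=\left(\frac{1+u+\cdots+u^{p-1}}{u^{(p-1)x}}\right)^n.\qedhere\]
\end{proof}

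All our constructions will be made modulo a single polynomial, and then repeated by the usual digit argument (compare \cite{ruzsa}).

\begin{lemma}\label{digits}
Suppose that the coefficients of \eqref{main} lie in $\bbf_p[t]$ and are partitioned into blocks with sum zero. Let $M\in\bbf_p[t]$ have degree $d\geq1$, and let $B\subset\bbf_p[t]$ be a non-empty set of polynomials of degree less than $d$. If every solution in $B$ to \eqref{main} modulo $M$ is constant on each block, then
\[\omega(\bc)\geq d^{-1}\log_p\abs{B}.\]
\end{lemma}
\begin{proof}
Let $A_n$ be the set of the $\abs B^n$ polynomials $\sum_{0\leq\nu<n}\beta_\nu M^\nu$ with $\beta_\nu\in B$. Given a solution in $A_n$, reduction modulo $M$ shows that its lowest digits are constant on each block. These digits therefore form an exact solution. Subtracting it and dividing by $M$ leaves a solution in $A_{n-1}$, so by induction every solution in $A_n$ is constant on each block.

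If $e_1,\ldots,e_f$ is a basis of $\bbf_q$ over $\bbf_p$ then $e_1A_n+\cdots+e_fA_n$ has the same property, because the coefficients lie in $\bbf_p[t]$. Hence $r(N)\geq\abs B^{f\lfloor N/d\rfloor}$, and the lemma follows.
\end{proof}

\section{A weighted rank inequality}\label{rank}
The idea behind Theorem \ref{thm2} is to write each block as a row, and to treat each column of the resulting diagram as a single variable. If $A$ has only trivial solutions then the $j$th column takes about $\abs A^{m_j}$ values. A short column takes very few values, but there are still exponentially many of them, and this is enough for it to absorb a positive proportion of the degree in the polynomial method.

Since the columns range over sets of different sizes, we need a version of the slice rank lemma which weights each slice accordingly. The proof is Tao's argument from \cite{tao}; see also Sawin and Tao \cite{sawintao} for other non-diagonal supports.

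\begin{lemma}\label{weighted}
Let $k\geq2$ and $m=m_1=m_2\geq m_3\geq\cdots\geq m_k\geq1$. Let $A_1,\ldots,A_m$ be sets of size $a\geq1$, put $X_j=A_1\times\cdots\times A_{m_j}$, and let $\pi_j:X_1\to X_j$ be the projection. Define $T:X_1\times\cdots\times X_k\to\bbf_p$ by
\[T(z_1,\ldots,z_k)=\begin{cases}1&\text{if }z_j=\pi_j(z_1)\text{ for all }j,\\0&\text{otherwise.}\end{cases}\]
Suppose that
\begin{equation}\label{slices}
T(z_1,\ldots,z_k)=\sum_{j=1}^k\sum_{\rho=1}^{R_j}U_{j,\rho}(z_j)V_{j,\rho}\big((z_i)_{i\neq j}\big)
\end{equation}
for some $\bbf_p$-valued functions $U_{j,\rho}$ and $V_{j,\rho}$. Then $\sum_{j=1}^kR_ja^{-m_j}\geq1$.
\end{lemma}
\begin{proof}
For $j\geq3$ consider the space of functions $w:X_j\to\bbf_p$ such that $\sum_zw(z)U_{j,\rho}(z)=0$ for all $\rho$. It has dimension $d\geq\abs{X_j}-R_j$, and restriction to some set of $d$ points maps it isomorphically onto $\bbf_p^d$. It therefore contains a function $w_j$ with at most $R_j$ zeros.

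Multiply \eqref{slices} by $w_3(z_3)\cdots w_k(z_k)$ and sum over $z_3,\ldots,z_k$. The terms with $j\geq3$ vanish, so the right side becomes a matrix, indexed by $(z_1,z_2)$, of rank at most $R_1+R_2$. The left side becomes the diagonal matrix with entries $\prod_{j\geq3}w_j(\pi_j(z_1))$. Each fibre of $\pi_j$ has size $a^{m-m_j}$, so on counting the non-zero entries we find that
\[a^m-\sum_{j\geq3}R_ja^{m-m_j}\leq R_1+R_2.\]
Dividing by $a^m$ gives the result.
\end{proof}

We now apply this to the polynomial used in \cite{eg,tao}, dividing its degree unequally between the columns.

\begin{proof}[Proof of Theorem \ref{thm2}]
Label the coefficients in the $i$th block as $c_{i,1},\ldots,c_{i,k_i}$, and put $k=k_1$. No non-empty proper subset of a block has sum zero, since otherwise we could split the coefficients into $m+1$ blocks.

Suppose that $A\subset G_N$ contains only trivial solutions. We may assume that $a=\lfloor\abs A/m\rfloor\geq1$. Choose disjoint subsets $A_1,\ldots,A_m$ of $A$, each of size $a$, and let $X_j$ and $T$ be as in Lemma \ref{weighted}. For $z_j=(x_{1,j},\ldots,x_{m_j,j})\in X_j$ put
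\[L_j(z_j)=\sum_{i=1}^{m_j}c_{i,j}x_{i,j}\in G_{N+\ell}.\]

We claim that $\sum_jL_j(z_j)=0$ if and only if $T(z_1,\ldots,z_k)=1$. The second condition says that $x_{i,j}$ does not depend on $j$, which implies the first. Conversely, if the first holds then $(x_{i,j})$ is a solution in $A$, and so is trivial. The variables taking a given value then have coefficients with sum zero, and they lie in a single block because the $A_i$ are disjoint. They must therefore make up the whole block, which proves the claim.

Identify $G_{N+\ell}$ with $\bbf_p^n$, where $p^n=q^{N+\ell}$, and let $y_{j,1},\ldots,y_{j,n}$ be the coordinates of $L_j(z_j)$. By the claim,
\[T(z_1,\ldots,z_k)=\prod_{\nu=1}^n\left(1-(y_{1,\nu}+\cdots+y_{k,\nu})^{p-1}\right).\]
Every monomial in the expansion of this product has degree at most $p-1$ in each variable, and total degree at most $(p-1)n$. By \eqref{theta}, there is some $j$ such that its degree in $y_{j,1},\ldots,y_{j,n}$ is at most $g(m_j\theta)(p-1)n$. Assign each monomial to one such $j$, and collect those assigned to $j$ according to their factor in $y_{j,1},\ldots,y_{j,n}$. By Lemma \ref{count} this gives a decomposition \eqref{slices} with $R_j\leq p^{m_j\theta n}$. Lemma \ref{weighted} now yields
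\[\sum_{j=1}^k\left(\frac{p^{\theta n}}a\right)^{m_j}\geq1.\]
If $a>kp^{\theta n}$ then every term would be less than $1/k$. Hence $a\leq kp^{\theta n}$, and
\[\abs A<m(a+1)\leq m(k+1)q^{\theta(N+\ell)}\leq s^2q^{\theta(N+\ell)}.\qedhere\]
\end{proof}

\section{Convexity in positive characteristic}\label{convex}
We turn to lower bounds, beginning with a single block. For $k\geq2$ let
\[E_k(x_0,\ldots,x_{k-2},y)=\sum_{j=0}^{k-2}t^jx_j-(1+t+\cdots+t^{k-2})y.\]
The coefficients of $E_k$ have sum zero, and no non-empty proper subset of them does. The idea is that for sufficiently sparse polynomials no reduction modulo $p$ can occur in the last term. The equation $E_k=0$ then lifts to $\bbz[t]$, where it is convex, and the sphere construction of Behrend \cite{behrend} applies. A similar passage to characteristic zero underlies the constructions of multicoloured sum-free sets in \cite{kss,ls}. Here the shifts $t^j$ allow one set to play all of the roles.

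\begin{lemma}\label{oneblock}
There are numbers $\lambda(k)>0$, with $\lambda(k)\sim\gamma k/\log k$ as $k\to\infty$, which have the following property. For each fixed $k\geq2$ and every $a\geq2$ there are an integer $d_k(a)$, satisfying
\[d_k(a)=(\lambda(k)+o(1))\log_pa\quad\text{as }a\to\infty,\]
and a set $B\subset\bbf_p[t]$ of $a$ polynomials of degree less than $d_k(a)-(k-2)$, such that all solutions to $E_k=0$ in $B$ are constant.
\end{lemma}
\begin{proof}
For $k=2$ any set will do, and we take $\lambda(2)=1$. For $k\geq3$ put $u=\lceil k/\log k\rceil$ and $b=u+k-2$. Let $P$ be the set of polynomials in $\bbz[t]$ of degree less than $u$ whose coefficients are non-negative and have sum $p-1$, and put
\[\lambda(k)=\frac b{\log_p\abs P}.\]
Since $\abs P=\binom{u+p-2}{p-1}$, we have $\log\abs P=(p-1)\log u+O(1)$, and so $\lambda(k)\sim\gamma k/\log k$. An element $F\in P$ is determined by its reduction modulo $p$, and also by the integer $F(p)\in[1,p^u)$.

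Let $n$ be the least positive integer with $\abs P^n\geq anp^{2u}$, and put $d_k(a)=nb$; this has the required size. By the pigeonhole principle there are $a$ tuples $(F_0,\ldots,F_{n-1})\in P^n$ with a common value of $\sum_\nu F_\nu(p)^2$. Let $B$ consist of the corresponding polynomials $\sum_\nu t^{b\nu}F_\nu$, reduced modulo $p$. They are distinct, and have degree less than $nb-(k-2)$.

Take a solution to $E_k=0$ in $B$, where $x_j$ corresponds to $(F_{j,\nu})_\nu$ and $y$ to $(F_\nu)_\nu$. Since $\deg(t^jF)<b$ for $j\leq k-2$ and $F\in P$, the equation separates into the congruences
\begin{equation}\label{lift}
\sum_{j=0}^{k-2}t^jF_{j,\nu}\equiv(1+t+\cdots+t^{k-2})F_\nu\pmod p\qquad(0\leq\nu<n).
\end{equation}
Each coefficient on the right is the sum of some consecutive coefficients of $F_\nu$, and so lies in $[0,p-1]$. The corresponding coefficient on the left is a non-negative integer congruent to it, and so is at least as large. Both sides take the value $(k-1)(p-1)$ at $t=1$. It follows that \eqref{lift} is an equality in $\bbz[t]$.

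Setting $t=p$, we see that the vector $(F_\nu(p))_\nu$ is a convex combination, with positive weights, of the vectors $(F_{j,\nu}(p))_\nu$. All these vectors lie on one sphere, so they coincide. Hence $x_j=y$ for every $j$.
\end{proof}

To handle several blocks we store the same information modulo several primes, and choose the coefficients so that each block sees only one of them.

\begin{theorem}\label{glue}
For every type $\bk$ we have $1/\Theta(\bk)\leq\lambda(k_1)+\cdots+\lambda(k_m)$.
\end{theorem}
\begin{proof}
Let $a$ be large, and let $B_i=\{\beta_i(1),\ldots,\beta_i(a)\}$ be the set given by Lemma \ref{oneblock} for $k=k_i$. Choose irreducible polynomials $M_1,\ldots,M_m\in\bbf_p[t]$ of distinct degrees with
\[d_{k_i}(a)\leq\deg M_i<d_{k_i}(a)+m.\]
Put $M=M_1\cdots M_m$, and consider the equation
\begin{equation}\label{glued}
\sum_{i=1}^m\frac M{M_i}E_{k_i}(\mathbf x_i)=0,
\end{equation}
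where the $\mathbf x_i$ are disjoint tuples of variables.

Suppose that some set of coefficients has sum zero. Reducing modulo $M_i$, we see that the corresponding coefficients of $E_{k_i}$ have a sum divisible by $M_i$. This sum has degree at most $k_i-2<\deg M_i$, so it vanishes, and the set contains all or none of the $i$th block. Thus \eqref{glued} has genus $m$ and type $\bk$.

For $1\leq z\leq a$ let $\beta(z)$ be the polynomial of degree less than $\deg M$ which is congruent to $\beta_i(z)$ modulo $M_i$ for every $i$. A solution to \eqref{glued} modulo $M$ among the $\beta(z)$ gives, for each $i$, a solution in $B_i$ to $E_{k_i}\equiv0\pmod{M_i}$. The left side has degree less than $\deg M_i$, so this congruence is an equality, and the same index $z$ occurs throughout the $i$th block. By Lemma \ref{digits},
\[\frac1{\Theta(\bk)}\leq\frac{\deg M}{\log_pa}=\sum_{i=1}^m\lambda(k_i)+o(1),\]
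and we let $a\to\infty$.
\end{proof}

\section{The size of the exponent}\label{size}
We now compare the bounds of the last two sections. The following estimate contains both parts of Theorem \ref{thm3}.

\begin{theorem}\label{compare}
For every $0<\epsilon<1$ there is $C>0$, depending only on $p$ and $\epsilon$, such that for every type $\bk$
\[(1-\epsilon)\gamma S(\bk)-Cm\leq\frac1{\theta(\bk)}\leq\frac1{\Theta(\bk)}\leq(1+\epsilon)\gamma S(\bk)+Cm.\]
\end{theorem}
\begin{proof}
The middle inequality follows from Theorem \ref{thm2}. The last follows from Theorem \ref{glue}, since $\lambda(k)\leq(1+\epsilon)\gamma k/\log k+C$ for all $k\geq2$ if $C$ is large enough.

For the first inequality, recall that $m_j\geq i$ when $j\leq k_i$, and that $\phi$ is non-decreasing. Dividing \eqref{theta} by $\theta$ therefore gives
\begin{equation}\label{rows}
\frac1\theta=\sum_{j=1}^{k_1}m_j\phi(m_j\theta)=\sum_{i=1}^m\sum_{j=1}^{k_i}\phi(m_j\theta)\geq\sum_{i=1}^mk_i\phi(i\theta).
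\end{equation}
Let $0<\delta<1$, and let $K\geq3$ be large in terms of $p$ and $\delta$. We split the terms of $S(\bk)$ into three classes. Those with $k_i<K$ contribute at most $2Km$.

If $k_i\geq K$ and $i\theta\geq k_i^{-1-\delta}$ then, by \eqref{philower},
\[\phi(i\theta)\geq\phi(k_i^{-1-\delta})\geq\frac{(1-\delta)\gamma}{(1+\delta)\log k_i}.\]
By \eqref{rows}, these terms contribute at most $(1+\delta)/((1-\delta)\gamma\theta)$.

For the remaining terms we have $i\theta<K^{-1-\delta}$ and $k_i/\log k_i\leq k_i<(i\theta)^{-1/(1+\delta)}$. They therefore contribute at most
\[\frac1\theta\int_0^{K^{-1-\delta}}y^{-1/(1+\delta)}\,dy=\frac{(1+\delta)K^{-\delta}}{\delta\theta}\leq\frac\delta\theta.\]
Adding the three contributions, we obtain
\[\gamma S(\bk)\leq\left(\frac{1+\delta}{1-\delta}+\gamma\delta\right)\frac1\theta+2\gamma Km,\]
and the first inequality follows on taking $\delta$ small enough.
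\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The asymptotic formula is immediate from Theorem \ref{compare}. For the first assertion, take $\epsilon=1/2$ there and use the inequalities $m\leq1/\theta(\bk)$ and $m\leq S(\bk)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\phi$ is non-decreasing, $g(m_j\theta)\geq m_jg(\theta)$. Summing over $j$ gives $1\geq sg(\theta)$, so $\theta(\bk)\leq h(1/s)$ for every type with $s$ variables, and the upper bound follows from Theorem \ref{thm2}.

For the equation $E_s=0$, apply Lemma \ref{digits} to the set given by Lemma \ref{oneblock}, with $M=t^{d_s(a)}$. The congruence is again an equality for reasons of degree. Letting $a\to\infty$, we find that
\[\frac1{\lambda(s)}\leq\omega\leq h(1/s)\leq\frac{\log s}{\gamma s}+O\left(\frac1s\right),\]
where the last step is \eqref{hupper}. Both ends are asymptotic to $(\log s)/(\gamma s)$.
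\end{proof}

\section{Interaction between blocks}\label{interaction}
In Theorem \ref{glue} each block has a part of the group to itself. To prove Theorem \ref{thm4} we let the blocks share the same digits. The blocks of size two will contribute differences of codewords, and those of size three will contribute sparse errors which the code can detect.

We need codes of minimum distance four whose redundancy is asymptotically no larger than is required for distance three. Non-linear codes of fixed distance, and the obstruction to doing this with linear codes, are studied by Yekhanin \cite{yekhanin}. We claim no novelty for the next lemma, which is another use of Behrend's spheres.

\begin{lemma}\label{code}
Let $Q\geq2$ be fixed. As $b\to\infty$, there is a set $D\subset\{0,\ldots,Q-1\}^b$ with $\abs D\geq Q^bb^{-1-o(1)}$, any two elements of which differ in at least four places.
\end{lemma}
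\begin{proof}
Let $d=\lceil\sqrt{\log b}\rceil+2$ and $L=\lceil(db)^{1/(d-2)}\rceil$. The $L^d$ points of $\{1,\ldots,L\}^d$ lie on at most $dL^2$ spheres about the origin, so one sphere contains $b$ of them, say $\xi_1,\ldots,\xi_b$. Let $D$ be a largest fibre of the map
\[(x_1,\ldots,x_b)\mapsto\sum_{i=1}^bx_i(1,\xi_i)\in(\bbz/3QL\bbz)^{d+1}.\]
Since $(3QL)^{d+1}=b^{1+o(1)}$, the set $D$ is large enough. If distinct $x,x'\in D$ differed in at most three places then every coordinate of $\sum(x_i-x_i')(1,\xi_i)$ would be a multiple of $3QL$ of absolute value less than $3QL$, and so would vanish. This is impossible, since any three distinct points on a sphere are affinely independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We may assume that $\epsilon\leq1$. Let $b$ be large and put $\tau=t^{2b}$. By a word we mean an element of $\bbf_p[t]$ of degree less than $2b$. We read it as a string of $b$ symbols, each symbol being the pair of coefficients of $t^{2i}$ and $t^{2i+1}$. Every element of $\bbf_p[t]$ is uniquely of the form $\sum W_\nu\tau^\nu$ with each $W_\nu$ a word, and we call $W_\nu$ its word in position $\nu$.

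Let $D$ be the set of words given by Lemma \ref{code} with $Q=p^2$, and put $\kappa=\log\abs D/\log b$. We fix $b$ so large that
\begin{equation}\label{kappa}
\kappa\geq4\qquad\text{and}\qquad\frac{2b}{\log_pb}\leq\kappa+1+\epsilon.
\end{equation}
Put $w=\lceil\kappa v\rceil$ and $m=v+w$. Let $n$ be large and $n'=\lfloor\kappa n\rfloor$, so that $vn'\leq wn$. We consider the equation
\begin{equation}\label{mixed}
\sum_{i=0}^{v-1}\tau^i\big(x_i+tx_i'-(1+t)x_i''\big)+\sum_{j=0}^{w-1}\tau^{n+v+jn}(y_j-y_j')=0.
\end{equation}
Different blocks involve disjoint sets of powers of $t$, so a set of coefficients with sum zero is a union of blocks. The equation therefore has $v$ blocks of size three and $w$ of size two, whatever the value of $n$.

Since $b^{n'}\leq\abs D^n$, there is an injection $z\mapsto(W_\nu(z))_{0\leq\nu<n}$ from $\{0,\ldots,b-1\}^{n'}$ to $D^n$. Let $B$ be the set of the $b^{n'}$ polynomials
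\begin{equation}\label{beta}
\beta(z)=\sum_{\nu=0}^{n-1}\tau^\nu W_\nu(z)+\sum_{\nu=0}^{n'-1}\tau^{n+v+v\nu}t^{2z_\nu}.
\end{equation}
They all have smaller degree than $M=\tau^{n+v+wn}$. We claim that every solution in $B$ to \eqref{mixed} modulo $M$ is constant on each block.

We look only at the positions from $n+v$ to $n+v+wn-1$, and first find what the $i$th block of size three contributes there. The first sum in \eqref{beta} affects only positions up to $n+i$, and $n+i<n+v$. The second sum contributes, for each $0\leq\nu<n'$, the word
\begin{equation}\label{error}
t^{2z_\nu}+t^{2z_\nu'+1}-t^{2z_\nu''}-t^{2z_\nu''+1}
\end{equation}
in position $n+v+v\nu+i$, where $(x_i,x_i',x_i'')=(\beta(z),\beta(z'),\beta(z''))$. These positions lie in our range, and are distinct for distinct pairs $(i,\nu)$. The word \eqref{error} has at most three non-zero symbols, and vanishes only if $z_\nu=z_\nu'=z_\nu''$.

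We now show by induction on $j$ that $y_j=y_j'$. Consider the $n$ consecutive positions starting at $n+v+jn$. The earlier blocks of size two contribute nothing, by the inductive hypothesis, and the later ones affect only later positions. If $y_j=\beta(\zeta)$ and $y_j'=\beta(\zeta')$ then the $j$th contributes the words $W_\nu(\zeta)-W_\nu(\zeta')$ for $0\leq\nu<n$. Each of these must be zero or be cancelled by a word \eqref{error}, and so has at most three non-zero symbols. By the choice of $D$ it is zero. Hence $\zeta=\zeta'$, which completes the induction. The blocks of size two therefore contribute nothing at all, so every word \eqref{error} vanishes, and the claim follows.

By Lemma \ref{digits} we have $1/\Theta(\bk)\leq2b(n+v+wn)/(n'\log_pb)$. Letting $n\to\infty$, and using \eqref{kappa} and $w+1\leq\kappa v+2$, we conclude that
\begin{align*}
\frac1{\Theta(\bk)}&\leq(w+1)\left(1+\frac{1+\epsilon}\kappa\right)\\
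&\leq w+1+(1+\epsilon)\left(v+\frac2\kappa\right)\leq m+\epsilon v+2.\qedhere
\end{align*}
\end{proof}

\section{Comparison with the integers}\label{integers}
Theorem \ref{thm2} has no direct analogue in the integers. For every $s\geq3$, Behrend's construction \cite{behrend} gives subsets of $\{1,\ldots,N\}$ of size $N^{1-o(1)}$ with only trivial solutions to $x_1+\cdots+x_{s-1}=(s-1)x_s$. For $s=3$ the work of Kelley and Meka \cite{km}, as refined by Raghavan \cite{raghavan}, bounds the size of such sets by $N\exp(-(\log N)^{1/6-o(1)})$.

It is natural to ask whether a qualitative form of Corollary \ref{cor} survives, so that Ruzsa's bound can be improved to $o(N^{1/m})$ for every integer equation of genus $m$ in more than $2m$ variables. Conlon, Fox, Sudakov and Zhao \cite{cfsz} proved this for the equation $x_1+x_2+2x_3=x_4+3x_5$, which has type $(3,2)$, and Tung \cite{tung} raises a related question for $B_h$ sets. Our method depends on the characteristic being fixed, and we leave this open.

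\end{document}
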